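\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Optimal scalings in the mean field limit of vortex filaments to the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the convergence of $N$ vortex filaments, interacting through a Biot--Savart kernel mollified at scale $\delta$, to solutions of the 3D Euler equations with vorticity in $H^s$, $s>3/2$. Bessaih, Coghi and Flandoli proved convergence for short times when the initial error is doubly exponentially small in $1/\delta$. We show that an error $o(\delta^4)$ suffices, on the whole lifespan of the Euler solution, and that this condition is optimal in their class of mollifiers. For independent closed filaments we prove convergence for every mollifier when $\delta\ge N^{-a}$, $a<1/2$. For mollifiers of Bessel type we prove it when $\log(1/\delta)=o(N)$, and this range is optimal.
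\end{abstract}

\section{Introduction}

In \cite{BCF2}, continuing \cite{BCF1}, Bessaih, Coghi and Flandoli derived smooth solutions of the 3D Euler equations from a system of $N$ curves whose interaction is mollified at a scale $\delta$. Their theorem holds on a short time interval and requires $\delta$ to vanish extremely slowly as $N$ grows. The purpose of the present paper is to determine how fast $\delta$ may vanish, first for arbitrary initial curves and then for independent random curves.

The limit equation is the vorticity form of the Euler equations in $\R^3$,
\begin{equation}\label{euler}
\partial_t\xi+(v\cdot\nabla)\xi=(\xi\cdot\nabla)v,\qquad \nabla\cdot\xi=0,\qquad v=K*\xi,\qquad K(x)h=\frac{h\times x}{4\pi|x|^3}.
\end{equation}
Given a mollifier $\rho$, put $\rho^\delta=\delta^{-3}\rho(\cdot/\delta)$ and $K^\delta=\rho^\delta*K$. The filaments are curves $\gamma^1_t,\dots,\gamma^N_t:[0,1]\to\R^3$, with weights $\alpha_j^N$, which solve
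\begin{equation}\label{filaments}
\partial_t\gamma^i_t(\sigma)=\sum_{j=1}^N\alpha_j^N\int_0^1K^\delta\big(\gamma^i_t(\sigma)-\gamma^j_t(\sigma')\big)\,\partial_{\sigma'}\gamma^j_t(\sigma')\,d\sigma' .
\end{equation}
Their vorticity is the $1$-current $\xi^{N,\delta}_t=\sum_j\alpha^N_j[\gamma^j_t]$, where $[\gamma]$ denotes integration along $\gamma$. Let $\|\cdot\|$ be the norm dual to bounded Lipschitz vector fields. The main theorem of \cite{BCF2} states that $\|\xi_t^{N,\delta_N}-\xi_t\|\to0$ for short times, provided the initial masses are bounded by $R$ and
\begin{equation}\label{old}
C_{\delta_N,R}\,\|\xi^N_0-\xi_0\|\to0 .
\end{equation}
The constant $C_{\delta,R}$ is a double exponential of a power of $1/\delta$. If the initial error is a negative power of $N$, then $\delta_N$ can be no smaller than a negative power of $\log\log N$.

Let us comment on related work. The convergence of three-dimensional vortex methods was proved by Beale and Majda \cite{BM}, by Greengard \cite{Gr} for filaments, by Cottet \cite{Co}, and without mollification by Cottet, Goodman and Hou \cite{CGH}. These results concern quadratures of a sufficiently smooth vorticity on a regular mesh. We borrow from them the splitting into consistency and $L^p$ stability, and from \cite{Co} the idea of comparing measure solutions at the level of the velocity. Concentration inequalities were used for the consistency of random vortex methods by Long \cite{Lo}. The convergence of smooth solutions of a regularized equation on the whole Euler lifespan was proved for the Euler-$\alpha$ model by Linshiz and Titi \cite{LT}; Theorem \ref{mollified} below is an analogue of their result. For point particles, the modulated energy method of Duerinckx \cite{Du} and Serfaty \cite{Se} rests on a commutator estimate, and Hess-Childs, Rosenzweig and Serfaty \cite{HRS} observed that Bessel potentials suit such estimates. We adapt this method to currents.

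Our main result is Theorem \ref{main}. It replaces \eqref{old} by
\begin{equation}\label{new}
\delta_N^{-4}\,\|\xi^N_0-\xi_0\|\to0 ,
\end{equation}
and gives the rate $O(\delta_N)$ on every compact subinterval of the lifespan of $\xi$. No bound on the masses is needed, and all the mollifiers of \cite{BCF2} are allowed. Theorem \ref{sharp} shows that \eqref{new} is optimal, already for $\xi_0=0$. For some radial mollifier in the class of \cite{BCF2}, an initial error $O(\delta^4)$ can destroy convergence. For every radial mollifier in that class, an error $O(\delta^4\log(1/\delta))$ can do so.

The counterexamples are carefully arranged, and independent closed filaments behave much better. Theorem \ref{iid} gives convergence for every mollifier when $\delta_N\ge N^{-a}$ with $a<1/2$, that is, almost down to the typical distance between filaments. For mollifiers of Bessel type (Definition \ref{moll}), Theorem \ref{energy} gives
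\[
\E\sup_{t\le T}\|K^\delta*\xi^{N,\delta}_t-v_t\|_{L^2}^2\le C\Big(\frac{\log(2/\delta)}{N}+\delta^2\Big).
\]
Hence the limit holds whenever $\delta_N\to0$ and $\log(1/\delta_N)=o(N)$. By Theorem \ref{logsharp}, this range cannot be enlarged for any nonnegative radial mollifier.

Some questions remain open. For a given radial mollifier we do not in general remove the logarithm between \eqref{new} and Theorem \ref{sharp}. The mollifiers of \cite{BCF2} are not of Bessel type, and for them we do not know what happens to independent filaments between $\delta=N^{-1/2}$ and $\delta=e^{-o(N)}$. In Theorem \ref{energy} the currents converge in a negative Sobolev space, and we do not claim convergence in $\|\cdot\|$.

Section \ref{notation} fixes the notation. Section \ref{lagrange} describes the mollified dynamics and contains the comparison formula on which the stability estimates rest. In Section \ref{meanfield} we prove the main theorem and its optimality. Section \ref{independent} treats independent filaments.

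\section{Notations and definitions}\label{notation}

\subsection{Spaces of functions}

We write $C^k_b$ for the functions with bounded continuous derivatives up to order $k$, $\|\cdot\|_p$ for the $L^p(\R^3)$ norm, and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. The Fourier transform is $\hat f(k)=\int e^{-ik\cdot x}f(x)dx$. The Leray projection $\Pi$ is bounded on $L^p$ for $1<p<\infty$, and $\curl(K*f)=K*\curl f=\Pi f$. Constants $c,C>0$ may change from line to line. They never depend on $\delta\in(0,1]$ or on $N$.

\subsection{Spaces of measures}

Let $\M$ be the space of finite $\R^3$-valued Borel measures on $\R^3$, acting on vector fields as $1$-currents. For $\zeta\in\M$, let $|\zeta|$ be the total variation measure, $|\zeta|_\M$ its mass, and
\[
\|\zeta\|=\sup\{\zeta(\theta):\ \|\theta\|_\infty+\operatorname{Lip}(\theta)\le1\}.
\]
By mollification it is enough to take $\theta\in C^1_b$. We call $\zeta$ \emph{closed} if $\nabla\cdot\zeta=0$; then $\zeta(\nabla f)=0$ for all $f\in C_b^1$. For a Lipschitz curve $\gamma$ we put $[\gamma](\theta)=\int_0^1\theta(\gamma)\cdot\gamma'\,d\sigma$, and we denote by $\ell_\gamma$ its length measure, counted with multiplicity.

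\subsection{Push-forward}

For a $C^1$ diffeomorphism $\varphi$ with bounded derivative we set
\[
\varphi^*\theta=(D\varphi)^T\,\theta\circ\varphi,\qquad(\varphi_\sharp\zeta)(\theta)=\zeta(\varphi^*\theta).
\]
Push-forward preserves closed currents, and $\varphi_\sharp[\gamma]=[\varphi\circ\gamma]$. If $\varphi$ is $C^2$ and preserves volume and orientation, then
\begin{equation}\label{curlpull}
\curl(\varphi^*\theta)=(D\varphi)^{-1}(\curl\theta)\circ\varphi .
\end{equation}

\section{Mollified Lagrangian dynamics}\label{lagrange}

\subsection{The mollified kernel}

\begin{definition}\label{moll}
A \emph{mollifier} is a real function $\rho\in C^3(\R^3)$ with $\int\rho=1$ and $|D^k\rho(x)|\le C(1+|x|)^{-5}$ for $k\le3$. It is \emph{band-limited} if it is a nonnegative Schwartz function and $\hat\rho$ has compact support. It is \emph{of Bessel type} if it is even, $\hat\rho>0$, and
\begin{equation}\label{bessel}
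|\nabla\hat\rho(k)|\le C\,\frac{\hat\rho(k)}{1+|k|}.
\end{equation}
\end{definition}

The band-limited mollifiers are those of \cite{BCF2}. A positive radial mollifier of Bessel type is
\[
\rho_B(x)=\frac{3+3|x|+|x|^2}{192\pi}e^{-|x|},\qquad\hat\rho_B(k)=(1+|k|^2)^{-4}.
\]
If $\rho$ is a Schwartz mollifier with $\hat\rho\ge0$, then $(1-\varepsilon)\rho+\varepsilon\rho_B$ is of Bessel type for every $\varepsilon\in(0,1)$.

Since $D^kK^1=K*D^k\rho$ and $K^\delta=\delta^{-2}K^1(\cdot/\delta)$, every mollifier satisfies
\begin{equation}\label{kernel}
\delta^k|D^kK^\delta(x)|\le\frac{C}{(|x|+\delta)^2},\qquad\|D^kK^\delta\|_2\le C\delta^{-k-1/2},\qquad k\le3 .
\end{equation}
With $\check\rho(x)=\rho(-x)$, we have
\begin{equation}\label{adjoint}
\langle K^\delta*\zeta,f\rangle=\zeta(\check\rho^\delta*K*f),\qquad\curl(\check\rho^\delta*K*f)=\check\rho^\delta*\Pi f .
\end{equation}

\subsection{The mollified problem}

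As in \cite{BCF1}, for $\eta_0\in\M$ we consider the system
\begin{equation}\label{flow}
\partial_t\varphi_t=u_t\circ\varphi_t,\qquad\varphi_0=\mathrm{id},\qquad u_t=K^\delta*\eta_t,\qquad\eta_t=(\varphi_t)_\sharp\eta_0 .
\end{equation}
For $\eta_0=\sum_j\alpha_j^N[\gamma_0^j]$ this is \eqref{filaments}, with $\gamma^j_t=\varphi_t\circ\gamma^j_0$. The system is an ordinary differential equation in $\mathrm{id}+C^1_b$ with right-hand side
\[
\varphi\longmapsto\int K^\delta(\varphi(\cdot)-\varphi(y))D\varphi(y)\,\eta_0(dy),
\]
which is Lipschitz on bounded sets. It therefore has a unique maximal solution. The field $u$ is divergence free and continuous in time with values in $C^2_b$. The solution can be continued as long as $\int\|Du_t\|_\infty dt$ is finite, because this bounds first $D\varphi_t$ and then $u_t$.

\subsection{Properties of the flow}

Let $a\in C([0,T];C^2_b)$ be divergence free, let $\varphi_{\tau,t}$ be its flow from time $\tau$ to time $t$, and put $\varphi_t=\varphi_{0,t}$. If $\int_0^T\|Da_t\|_\infty dt\le L$, Gronwall's lemma gives
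\begin{equation}\label{flowbounds}
\|D\varphi_{\tau,t}\|_\infty+\|(D\varphi_{\tau,t})^{-1}\|_\infty\le C_L,\qquad\|D^2\varphi_t\|_\infty\le C_L\int_0^t\|D^2a_\tau\|_\infty d\tau .
\end{equation}
The next lemma compares two flows without any second derivative in the estimate.

\begin{lemma}\label{compare}
Let $a$ be as above, and let $a'\in C([0,T];C^1_b)$ have flow $\varphi'_t$. Let $\zeta\in\M$ be closed and put $\zeta'_\tau=(\varphi'_\tau)_\sharp\zeta$. Then for $\theta\in C^1_b$
\[
\big|\big((\varphi_t)_\sharp\zeta-\zeta'_t\big)(\theta)\big|\le C_L\int_0^t\!\!\int|(\curl\theta)\circ\varphi_{\tau,t}|\,|a_\tau-a'_\tau|\,d|\zeta'_\tau|\,d\tau .
\]
\end{lemma}

\begin{proof}
For vector fields $b,\theta$ put
\begin{equation}\label{cartan}
\mathcal L_b\theta=(b\cdot\nabla)\theta+(Db)^T\theta=\nabla(b\cdot\theta)+(\curl\theta)\times b .
\end{equation}
The field $\theta_\tau=\varphi_{\tau,t}^*\theta$ solves $\partial_\tau\theta_\tau+\mathcal L_a\theta_\tau=0$. Since $\zeta'_\tau$ is closed,
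\[
\frac d{d\tau}\zeta'_\tau(\theta_\tau)=-\zeta'_\tau(\mathcal L_{a-a'}\theta_\tau)=-\zeta'_\tau\big((\curl\theta_\tau)\times(a_\tau-a'_\tau)\big).
\]
The quantity $\zeta'_\tau(\theta_\tau)$ equals $((\varphi_t)_\sharp\zeta)(\theta)$ at $\tau=0$ and $\zeta'_t(\theta)$ at $\tau=t$. Integrate and use \eqref{curlpull} and \eqref{flowbounds}.
\end{proof}

\subsection{Coaxial circles}

The counterexamples use circles around the vertical axis, oriented along the azimuthal vector $e_\phi$. If $\rho$ is radial, Newton's theorem gives
\[
K^\delta(x)h=g_\delta(|x|)\,h\times x,\qquad g_\delta(D)=\frac1{4\pi D^3}\int_{B_D}\rho^\delta .
\]
Computing the cross product, we find that the circle of radius $R$, height $Z$ and weight $1$ induces at the point with cylindrical coordinates $(r,z)$ a velocity with no azimuthal component and with
\begin{equation}\label{ring}
(u_r,u_z)=R\,I_1\,(z-Z,\,R-r)+R^2I_0\,(0,1).
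\end{equation}
Here
\[
I_1=\int_0^{2\pi}g_\delta(D)\cos\phi\,d\phi,\qquad I_0=\int_0^{2\pi}g_\delta(D)(1-\cos\phi)\,d\phi,
\]
and $D^2=(r-R)^2+(z-Z)^2+2rR(1-\cos\phi)$. In particular, coaxial circles remain coaxial circles under \eqref{filaments}.

\section{Mean field result for the 3D Euler equations}\label{meanfield}

\subsection{Local well-posedness for the Euler equations}

From now on $s>3/2$, and $\xi_0\in H^s\cap L^1$ is divergence free. Then $v_0=K*\xi_0\in H^{s+1}$. The Euler equations $\partial_tv=\Pi(v\times\curl v)$ have a unique maximal solution $v\in C([0,T^*);H^{s+1})$; see \cite{KP,MB}. Its vorticity $\xi_t$ is the push-forward of $\xi_0$ by the flow of $v$, so it stays in $L^1$. We fix an arbitrary $T<T^*$. Constants may depend on $\rho$, $s$, $\xi_0$ and $T$.

We use the commutator estimate of Kato and Ponce \cite{KP}: for $J=(1-\Delta)^{1/2}$ and $m>0$,
\begin{equation}\label{KP}
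\|J^m(fg)-fJ^mg\|_2\le C\big(\|\nabla f\|_\infty\|g\|_{H^{m-1}}+\|f\|_{H^m}\|g\|_\infty\big).
\end{equation}

\subsection{The mollified 3D Euler equations}

Let $\xi^\delta_t$ be the solution of \eqref{flow} starting from $\xi_0$. We denote its velocity by $U_t=K^\delta*\xi^\delta_t$ and its flow by $\Phi_t$.

\begin{theorem}\label{mollified}
For every mollifier and all small $\delta$, the solution $\xi^\delta$ exists on $[0,T]$, and on this interval
\begin{gather*}
\|\xi^\delta_t\|_{H^s}+\|U_t\|_\infty+\|DU_t\|_\infty+\delta\|D^2U_t\|_\infty\le C,\\
\|\xi^\delta_t-\xi_t\|+\|U_t-v_t\|_2\le C\delta .
\end{gather*}
\end{theorem}

\begin{proof}
Consider the equation $\partial_tw=\Pi(U\times\curl w)$, with $U=\rho^\delta*w$ and $w_0=v_0$. We have
\begin{equation}\label{cross}
U\times\curl f=\sum_jU_j\nabla f_j-(U\cdot\nabla)f .
\end{equation}
If $f$ is divergence free, an integration by parts gives $|\langle f,U\times\curl f\rangle|\le C\|DU\|_\infty\|f\|_2^2$. Apply this to $f=J^{s+1}w$, and use \eqref{KP} and the uniform boundedness of convolution with $\rho^\delta$. We obtain
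\[
\frac d{dt}\|w\|_{H^{s+1}}\le C\|Dw\|_\infty\|w\|_{H^{s+1}} .
\]
As for the Euler equations \cite[Chapter 3]{MB}, Friedrichs' approximation turns this estimate into a solution in $H^{s+1}$, which persists as long as $\|Dw\|_\infty$ is bounded. Its curl solves $\partial_t\omega=\curl(U\times\omega)$, so it is the push-forward of $\xi_0$ by the flow of $U$. By uniqueness for \eqref{flow}, $\curl w=\xi^\delta$.

The difference $z=w-v$ solves $\partial_tz=\Pi(U\times\curl z+(U-v)\times\xi)$, and
\[
\|U-v\|_2\le C\|z\|_2+\|\rho^\delta*v-v\|_2\le C(\|z\|_2+\delta).
\]
As long as $t\le T$ and $\|Dz\|_\infty\le1$, we therefore have $\|w\|_{H^{s+1}}\le C$ and $\|z\|_2\le C\delta$. Since $s+1>5/2$, interpolation gives $\|Dz\|_\infty\le1/2$ for small $\delta$. Thus these bounds hold on all of $[0,T]$. Moreover $\|D^2U\|_\infty\le\|D\rho^\delta\|_1\|Dw\|_\infty\le C/\delta$. Finally, Lemma \ref{compare} with $a=U$ and $a'=v$ gives
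\[
\|\xi^\delta_t-\xi_t\|\le C\int_0^t\|U_\tau-v_\tau\|_2\|\xi_\tau\|_2\,d\tau\le C\delta .
\]
\end{proof}

\subsection{Mean field result}

\begin{theorem}\label{main}
Let $\rho$ be any mollifier and let $T<T^*$. There are $c,C>0$ with the following property. If $\delta\le c$ and $\eta_0\in\M$ satisfies
\[
\|\eta_0-\xi_0\|\le c\,\delta^4,
\]
then the solution of \eqref{flow} exists on $[0,T]$ and
\[
\sup_{t\le T}\big(\|\eta_t-\xi_t\|+\|K^\delta*\eta_t-v_t\|_2\big)\le C\delta .
\]
In particular, if $\delta_N\to0$ and \eqref{new} holds, then $\sup_{t\le T}\|\xi^{N,\delta_N}_t-\xi_t\|=O(\delta_N)$.
\end{theorem}

\begin{proof}
Put $\varepsilon=\|\eta_0-\xi_0\|$ and $b_t=u_t-U_t=K^\delta*(\eta_t-\xi^\delta_t)$. By \eqref{kernel}, the inequality
\begin{equation}\label{boot}
\|Db_t\|_\infty+\delta\|D^2b_t\|_\infty\le1
\end{equation}
holds strictly at $t=0$ if $c$ is small. We work on the largest subinterval of $[0,T]$ starting at $0$ on which the solution exists and \eqref{boot} holds. There, Theorem \ref{mollified} and \eqref{flowbounds} give $\|D\varphi_t\|_\infty\le C$ and $\|D^2\varphi_t\|_\infty\le C/\delta$. Write
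\[
\eta_t-\xi^\delta_t=(\varphi_t)_\sharp(\eta_0-\xi_0)+\big((\varphi_t)_\sharp\xi_0-\xi^\delta_t\big).
\]
We estimate the first term by the definition of $\|\cdot\|$. To the second we apply Lemma \ref{compare} with $a=u$ and $a'=U$, recalling that $\xi^\delta$ is bounded in $L^2\cap L^\infty$ and that the flow preserves volume. For $\theta\in C^1_b$ and $p\in\{2,\infty\}$ this gives
\begin{equation}\label{key}
|(\eta_t-\xi^\delta_t)(\theta)|\le C\varepsilon\big(\delta^{-1}\|\theta\|_\infty+\|D\theta\|_\infty\big)+C\|\curl\theta\|_p\int_0^t\|b_\tau\|_2\,d\tau .
\end{equation}

First take $\theta=\check\rho^\delta*K*f$, with $f\in C_c^\infty$ and $\|f\|_2\le1$. By \eqref{kernel} and \eqref{adjoint},
\[
\|\theta\|_\infty\le C\delta^{-1/2},\qquad\|D\theta\|_\infty\le C\delta^{-3/2},\qquad\|\curl\theta\|_2\le C .
\]
Hence $\|b_t\|_2\le C\varepsilon\delta^{-3/2}+C\int_0^t\|b_\tau\|_2d\tau$. The norm $\|b_t\|_2$ is locally bounded, since $K^\delta\in L^2$. Gronwall's lemma yields
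\begin{equation}\label{bL2}
\|b_t\|_2\le C\varepsilon\delta^{-3/2}.
\end{equation}

Next take for $\theta$ a row of a derivative of order $k\in\{1,2\}$ of $K^\delta(x-\cdot)$. By \eqref{kernel},
\[
\delta^{-1}\|\theta\|_\infty+\|D\theta\|_\infty\le C\delta^{-3-k},\qquad\|\curl\theta\|_2\le C\delta^{-3/2-k}.
\]
Thus \eqref{key} and \eqref{bL2} give $\|D^kb_t\|_\infty\le C\varepsilon\delta^{-3-k}$. The left side of \eqref{boot} is then at most $C\varepsilon\delta^{-4}\le1/2$, if $c$ is small. By continuity and the continuation criterion, our interval is all of $[0,T]$.

Finally, \eqref{key} with $p=\infty$ gives $\|\eta_t-\xi^\delta_t\|\le C\varepsilon\delta^{-3/2}$. We conclude by \eqref{bL2} and Theorem \ref{mollified}.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{sharp}
Let $\xi_0=0$ and $T>0$.

i) Let $\rho$ be any radial band-limited mollifier. There is $A>0$ such that, for all small $\delta$, there are a current $\eta^\delta_0$ carried by at most three coaxial circles and a time $t_\delta\le T$ in the interval of existence of its solution, with
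\[
\|\eta^\delta_0\|\le A\delta^4\log(1/\delta),\qquad\lim_{\delta\to0}|\eta^\delta_0|_\M=0,\qquad\lim_{\delta\to0}\|\eta^\delta_{t_\delta}\|=\infty .
\]

ii) There is a radial band-limited mollifier for which the same holds with $\|\eta^\delta_0\|\le A\delta^4$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to an ordinary differential equation.} If curves $\gamma^j_t$ with weights $\Gamma_j$ solve \eqref{filaments} with $\delta=1$, then the curves $\delta\gamma^j_{\lambda t}$ with weights $\lambda\delta^2\Gamma_j$ solve it with parameter $\delta$. Suppose the $\gamma^j$ are coaxial circles with bounded radii $r_j$, and let $\eta^\delta$ be the rescaled current. Stokes' theorem and the formula for the length give
\begin{equation}\label{upper}
\|\eta^\delta\|\le C\lambda\delta^4\sum_j|\Gamma_j|r_j^2,\qquad|\eta^\delta|_\M\le C\lambda\delta^3\sum_j|\Gamma_j|r_j .
\end{equation}
If the circle $\gamma^1$ is at distance at least $2cr_1$ from the others, with $c<1/2$, we test with the field $(c\delta r_1-\operatorname{dist}(\cdot,\delta\gamma^1))_+e_\phi$ and get
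\begin{equation}\label{lower}
\|\eta^\delta\|\ge c'\lambda\delta^4|\Gamma_1|r_1^2 .
\end{equation}

We now work with $\delta=1$. The function $g(D)=g_1(D)=\int_0^1\rho(tD)t^2dt$ is an entire function of $D^2$. It is positive for $D>0$ and is $O(D^{-3})$ at infinity. Expanding in powers of $rR\cos\phi$, we see that $I_0+I_1$ and $I_1/(rR)$ are entire functions of $R^2$, $r^2$ and $(z-Z)^2$. Thus \eqref{ring} takes the form
\[
u_r=\tfrac12R^2r\,P(R^2,r^2,z-Z),\qquad u_z=R^2Q(R^2,r^2,z-Z),
\]
where $P$ and $Q$ are smooth, and are respectively odd and even in the last variable. With $q_j=r_j^2$, the circles obey
\begin{equation}\label{ode}
\dot q_i=q_i\sum_j\Gamma_jq_jP(q_j,q_i,z_i-z_j),\qquad\dot z_i=\sum_j\Gamma_jq_jQ(q_j,q_i,z_i-z_j).
\end{equation}
From \eqref{ring} and incompressibility,
\[
Q(q,0,z)=2\pi g\big(\sqrt{q+z^2}\big),\qquad P(q,0,z)=-\partial_zQ(q,0,z),\qquad Q(a^2,a^2,0)=2\pi\bar g(a),
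\]
where $\bar g(a)=\frac1{2\pi}\int_0^{2\pi}g(2a\sin\frac\phi2)(1-\cos\phi)\,d\phi$.

\emph{Step 2: a circle with a hyperbolic stagnation point.} By Fubini's theorem, $\int_0^\infty\bar g=\frac2\pi\int_0^\infty g$. Hence $0<\bar g<g$ on some interval. The function $\bar g$ is analytic and not constant, so we can choose $a>0$ in this interval such that $\bar g(a)$ is a regular value of $g$. Let $z_*>0$ be the smallest positive solution of $g(\sqrt{a^2+z_*^2})=\bar g(a)$. Then
\begin{equation}\label{stag}
Q(a^2,0,z_*)=Q(a^2,a^2,0),\qquad\beta:=a^2P(a^2,0,z_*)=-a^2\partial_zQ(a^2,0,z_*)>0 .
\end{equation}

\emph{Step 3: proof of i).} At this stagnation point we place two small circles whose fields almost cancel. For large $\Lambda$ put $\Gamma=\Lambda^3$, and take the weights and initial data
\[
(\Gamma_0,\Gamma_1,\Gamma_2)=(1,2\Gamma,-\Gamma),\quad(q_0,q_1,q_2)=(a^2,\Lambda^{-6},2\Lambda^{-6}),\quad(z_0,z_1,z_2)=(0,z_*,z_*).
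\]
Write $q=q_1$, and introduce the quantities
\[
\sigma=\log\frac{q_2}{2q_1},\qquad d=z_2-z_1,\qquad y=z_1-z_0-z_*,\qquad e=q_0-a^2,
\]
which vanish initially. For a constant $B\ge1$ to be chosen, consider the solution as long as
\begin{equation}\label{boot2}
q\le\Lambda^{-2},\qquad|\sigma|+|d|\le Bq,\qquad|y|+|e|\le\Lambda^{-1/2}.
\end{equation}
The contribution of the two small circles to the second sum in \eqref{ode}, at a point $(p,z)$, is
\[
2\Gamma q\,\big[Q(q,p,z-z_1)-e^\sigma Q(q_2,p,z-z_1-d)\big],
\]
and likewise for $P$ in the first sum. For bounded $p$ and $z-z_1$, these functions and their first derivatives in $(p,z)$ are $O(\Gamma q(|\sigma|+|d|+q))=O(B/\Lambda)$. Using \eqref{stag} and $P(\cdot,\cdot,0)=0$, we obtain
\begin{gather*}
\dot q=(\beta+o(1))q,\qquad\dot d=-(\beta+o(1))d+O(q),\qquad\dot\sigma=O(|d|+q),\\
\dot e=O(B/\Lambda),\qquad\dot y=-(\beta+o(1))y+O(|e|+q+B/\Lambda).
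\end{gather*}
Here $o(1)\to0$ as $\Lambda\to\infty$ with $B$ fixed. The constants in $O(\cdot)$ do not depend on $B$ once $\Lambda$ is large in terms of $B$.

In particular $\dot q\ge\beta q/2$. So \eqref{boot2} lasts for a time at most $8\beta^{-1}\log\Lambda$, and $\int_0^tq\le2q(t)/\beta$. Integrating the equations for $d$, $\sigma$, $e$ and $y$ in this order gives
\[
|d|+|\sigma|\le C_0q,\qquad|e|+|y|\le CB\Lambda^{-1}\log^2\Lambda,
\]
with $C_0\ge1$ independent of $B$. Choose $B=2C_0$ and then $\Lambda$ large. The last two inequalities of \eqref{boot2} remain strict, so $q$ reaches $\Lambda^{-2}$ by time $8\beta^{-1}\log\Lambda$. At that moment $r_2/r_1=\sqrt2+o(1)$ and $r_0=a+o(1)$, so \eqref{lower} applies, with $\Gamma_1r_1^2=2\Lambda$.

Rescale with $\Lambda=\delta^{-5}$ and $\lambda=\lceil8(\beta T)^{-1}\log\Lambda\rceil$. Both sums in \eqref{upper} are bounded at time $0$, while \eqref{lower} gives $\|\eta^\delta_{t_\delta}\|\ge c\lambda/\delta$ at some $t_\delta\le T$. This proves i).

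\emph{Step 4: proof of ii).} Let $f$ be a real radial Schwartz function with $f(0)\ne0$ and compactly supported Fourier transform. For $0\le\nu\le1$, let $\rho$ be $(|x|^2+\nu)f(x)^2$, normalized to have integral $1$. There is $D_0$, independent of $\nu$, such that
\[
Dg'(D)=\rho(D)-3g(D)<0\qquad\text{for }D\ge D_0 .
\]
For small $\nu>0$ we have $0<g(0)<g(D_0)$. Fix such a $\nu$. Then there is $d_*>D_0$ with $g(d_*)=g(0)$, and $\beta:=-2\pi g'(d_*)>0$.

Take two circles with the same squared radius $q$, at heights $\pm d/2$, with weights $\mp\Gamma$. This symmetry is preserved, and \eqref{ode} becomes
\[
\dot q=\Gamma q^2P(q,q,d),\qquad\dot d=2\Gamma q\,\big(Q(q,q,d)-Q(q,q,0)\big).
\]
We have $P(0,0,d_*)=\beta$ and
\[
Q(q,q,d)-Q(q,q,0)=-\beta(d-d_*)+O\big((d-d_*)^2+q\big).
\]
Choose $\varepsilon_0>0$ and then $q_*>0$ small. On the rectangle $|d-d_*|\le\varepsilon_0$, $0<q\le q_*$ we then have $\dot q\ge\beta\Gamma q^2/2$, and $\dot d$ points inward on the sides $d=d_*\pm\varepsilon_0$. The solution starting from $(q,d)=(1/\Gamma,d_*)$ therefore reaches $q=q_*$ before time $2/\beta$.

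Rescale with $\Gamma=\delta^{-5}$ and $\lambda=\lceil2/(\beta T)\rceil$. By \eqref{upper} and \eqref{lower},
\[
\|\eta^\delta_0\|\le C\delta^4,\qquad|\eta^\delta_0|_\M\le C\delta^{1/2},\qquad\|\eta^\delta_{t_\delta}\|\ge c/\delta
\]
for some $t_\delta\le T$.
\end{proof}

\begin{remark}
For $\delta=1/n$ and $N=n^2$, all the weights above are integer multiples of $1/N$. A circle of weight $k/N$ is a curve of weight $1/N$ which makes $k$ turns, and the turns can be distributed among exactly $N$ curves. So these are systems \eqref{filaments} with $\alpha^N_j=1/N$ and bounded initial mass. Consequently no function that is $o(\delta^{-4})$ can replace $C_{\delta,R}$ in \eqref{old} for all the mollifiers of \cite{BCF2}.

We have not used the global a priori bounds quoted in \cite[Section 3]{BCF2}. By Theorem \ref{sharp}, the bound on $\|\xi_t\|$ stated there cannot hold with constants independent of $\delta$.
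\end{remark}

\section{Mean field result for independent filaments}\label{independent}

\subsection{Sampling the initial vorticity}

\begin{definition}
A random closed Lipschitz curve $\gamma$ \emph{samples} $\xi_0$ if there are constants $\kappa,L>0$ such that
\begin{itemize}
\item[(a)] $\kappa\,\E[\gamma]=\xi_0$ as currents;
\item[(b)] almost surely, $\gamma$ lies in $B_L$ and $\ell_\gamma(B_r(x))\le Lr$ for all $x$ and $r$;
\item[(c)] $\E\,\ell_\gamma\le L\,dx$.
\end{itemize}
\end{definition}

Given such a curve, we start \eqref{filaments} from independent copies $\gamma^1,\dots,\gamma^N$ with weights $\kappa/N$. Thus $\xi^N_0=\frac\kappa N\sum_j[\gamma^j]$. Constants may now depend on $\kappa$ and $L$.

\begin{lemma}
Every compactly supported divergence free $\xi_0\in H^s$, $s>3/2$, is sampled by some random curve.
\end{lemma}

\begin{proof}
We may assume $\xi_0\ne0$. Outside a ball $v_0$ is the gradient of a smooth function. Subtracting the gradient of a cut-off of this function, we get a compactly supported $\Psi\in H^{s+1}$ with $\curl\Psi=\xi_0$. Also $\Psi\in C^{1,\alpha}$ for some $\alpha\in(0,1)$. We treat $\curl(fe_3)$ with $f=\Psi_3$; the other two components are handled in the same way.

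Let $A_h$ denote averaging over centered horizontal squares of side $h$. Then $A_{2h}=A_hT_h$, where $T_h$ is the average of the four translations by $(\pm h/2,\pm h/2,0)$. Put $E_h=2A_h-A_h^2$. Then $E_hf\to f$ uniformly as $h\to0$, and
\[
E_h-E_{2h}=A_h\big[2-A_h-T_h(2-A_{2h})\big].
\]
The bracket is convolution with the dilate by $h$ of a fixed compactly supported measure. Since $1-E_h=(1-A_h)^2$, the Fourier transform of this measure vanishes to order $4$ at the origin. Telescoping, we get $f=\sum_{j\ge0}A_{2^{-j}}f_j$, where $f_0=(2-A_1)f$, the $f_j$ are supported in a fixed ball, and
\[
\|f_j\|_1\le C\|f_j\|_2\le C2^{-5j/2},\qquad\|f_j\|_\infty\le C2^{-(1+\alpha)j}.
\]
Let $\gamma_{j,y}$ be the positively oriented boundary of the horizontal square of side $2^{-j}$ centered at $y$. By Stokes' theorem,
\[
\curl(fe_3)=\sum_j4^j\int f_j(y)\,[\gamma_{j,y}]\,dy .
\]
Reverse the orientation where $f_j<0$. The total weight $\sum_j4^j\|f_j\|_1$ is finite, and the weighted length measure has density at most $4\sum_j2^j\|f_j\|_\infty<\infty$. Adding the three components and normalizing the weights gives (a) and (c). Squares satisfy (b).
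\end{proof}

\subsection{Arbitrary mollifiers}

We use Rosenthal's inequality \cite{Ro}: for independent copies $X_j$ of $X$ and $p\ge2$,
\[
\E\Big|\frac1N\sum_{j=1}^NX_j-\E X\Big|^p\le C_p\Big(\big(N^{-1}\E|X|^2\big)^{p/2}+N^{1-p}\E|X|^p\Big).
\]

\begin{theorem}\label{iid}
Let $\rho$ be any mollifier, let $\gamma$ sample $\xi_0$, and let $T<T^*$. Assume that $\delta_N\to0$ and $\delta_N\ge N^{-a}$ for some $a<1/2$. Then the solution of \eqref{filaments} exists on $[0,T]$ with probability tending to $1$, and
\[
\sup_{t\le T}\|\xi^{N,\delta_N}_t-\xi_t\|\to0\qquad\text{in probability.}
\]
\end{theorem}

\begin{proof}
Write $\delta=\delta_N$ and $\eta_t=\xi^{N,\delta}_t$. Fix $p>3$ with $a(1+3/p)<1/2$, and put
\[
\mathcal N(b)=\sum_{k=0}^2\delta^k\|D^kb\|_p .
\]
Let $\tilde\eta_t=(\Phi_t)_\sharp\xi^N_0$ be the current of the curves transported by the deterministic flow $\Phi_t$. We compare the velocities
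\[
b_t=K^\delta*(\eta_t-\xi^\delta_t),\qquad\tilde b_t=K^\delta*(\tilde\eta_t-\xi^\delta_t).
\]

\emph{Step 1: consistency.} By Theorem \ref{mollified}, $\Phi_t$ is uniformly bi-Lipschitz, preserves volume, and moves points by a bounded amount. So the length measure $\ell$ of $\Phi_t\circ\gamma$ satisfies (b) and (c) with another constant. By \eqref{kernel}, for $k\le2$,
\[
\delta^k\big|D^kK^\delta*[\Phi_t\circ\gamma](x)\big|\le CY(x),\qquad Y(x)=\int\frac{\ell(dy)}{(|x-y|+\delta)^2}.
\]
By (b), the part of this integral with $|x-y|\ge r$ is at most $C/(r+\delta)$. Hence $Y\le C/\delta$. Ordering the two variables in $Y^2$ by their distance to $x$, and using (c), we also get
\[
\E Y(x)^2\le C\,\E\int\frac{\ell(dy)}{(|x-y|+\delta)^3}\le C\log N .
\]
For large $|x|$ we have $Y(x)\le C|x|^{-2}$. Now $\tilde b_t$ is a centered average of independent terms, by (a), and $N\delta^2\ge1$. Applying Rosenthal's inequality at each $x$ and integrating, we find $\E\,\mathcal N(\tilde b_t)^p\le C(\log N/N)^{p/2}$. Therefore
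\begin{equation}\label{consist}
S_N:=\int_0^T\mathcal N(\tilde b_t)\,dt\qquad\text{satisfies}\qquad\delta^{-1-3/p}S_N\to0\text{ in probability.}
\end{equation}

For a cube $F$ of side $\delta$, the variable $\ell_\gamma(F)$ is at most $C\delta$ and has mean at most $L\delta^3$. By Chernoff's bound, $|\xi^N_0|(F)\le C\delta^3$ outside an event of probability $e^{-N\delta^2}$. Only $C\delta^{-3}$ cubes of a grid meet $B_L$. So, with probability tending to $1$, the measure $\nu=|\xi^N_0|$ satisfies
\begin{equation}\label{density}
\sup_x\nu(B_\delta(x))\le C\delta^3 .
\end{equation}
We work on this event.

\emph{Step 2: stability.} Consider the solution as long as $t\le T$ and $\int_0^t\|Db_\tau\|_\infty d\tau\le1$. Its flow is then uniformly bi-Lipschitz. Hence $|\eta_\tau|$ and its image under $\Phi_{\tau,t}$ have bounded mass and satisfy \eqref{density} with another constant.

Every measure $\nu$ satisfying \eqref{density} obeys
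\[
\|b\|_{L^p(\nu)}\le C\mathcal N(b),\qquad\delta^k\|D^k\check\rho^\delta*h\|_{L^{p'}(\nu)}\le C\|h\|_{p'}\quad(k\le2),
\]
where $1/p+1/p'=1$. The first inequality is Morrey's inequality on the cubes of side $\delta$. The second is Schur's test, using the decay of $D^k\rho$.

Apply Lemma \ref{compare} to the velocities $U$ and $u$, with $U$ in the role of $a$, and to $\zeta=\xi^N_0$. Take for $\theta$ a derivative of order $k\le2$ of $\delta^k\check\rho^\delta*K*f$, with $f\in C_c^\infty$ and $\|f\|_{p'}\le1$. By \eqref{adjoint}, H\"older's inequality, the two inequalities above and the boundedness of $\Pi$ on $L^{p'}$,
\[
\mathcal N(b_t-\tilde b_t)\le C\int_0^t\mathcal N(b_\tau)\,d\tau .
\]
Gronwall's lemma gives $\int_0^t\mathcal N(b_\tau)d\tau\le CS_N$. By Morrey's inequality, $\|Db\|_\infty\le C\delta^{-1-3/p}\mathcal N(b)$. Thus \eqref{consist} shows that $\int_0^t\|Db_\tau\|_\infty d\tau\le1/2$ with probability tending to $1$. On that event the solution exists, and all these estimates hold, on $[0,T]$.

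\emph{Step 3: conclusion.} Lemma \ref{compare} also gives
\[
\|\eta_t-\tilde\eta_t\|\le C\int_0^t\|b_\tau\|_{L^1(|\eta_\tau|)}d\tau\le CS_N .
\]
The current $\zeta=\xi^N_0-\xi_0$ is closed and supported in $\overline{B_L}$. Let $\chi\in C_c^\infty(B_{L+1})$ equal $1$ near $\overline{B_L}$. For $\|\theta\|_\infty+\|D\theta\|_\infty\le1$, formula \eqref{curlpull} yields
\[
|(\tilde\eta_t-\xi^\delta_t)(\theta)|=\big|\big\langle K*\zeta,\curl(\chi\,\Phi_t^*\theta)\big\rangle\big|\le C\|K*\zeta\|_{L^1(B_{L+1})} .
\]
The right side tends to $0$ in probability, by the law of large numbers for the bounded $L^1(B_{L+1})$-valued variables $K*[\gamma^j]$. Theorem \ref{mollified} completes the proof.
\end{proof}

\subsection{Mollifiers of Bessel type}

Below the scale $N^{-1/2}$ a single filament produces large velocity gradients, and the preceding arguments break down. We use the energy instead.

Let $\rho$ be of Bessel type. Let $M$ denote convolution with $\rho^\delta$, with symbol $m(k)=\hat\rho(\delta k)$, and put $G^\delta=\rho^\delta*\frac1{4\pi|x|}$. For closed $\zeta\in\M$ and $z=K*\zeta$ define
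\[
\mathcal E_\delta(\zeta)=\iint G^\delta(x-y)\,\zeta(dx)\cdot\zeta(dy)=\langle z,Mz\rangle=(2\pi)^{-3}\int m|\hat z|^2dk .
\]
This is finite, since $|\hat z|\le|\zeta|_\M/|k|$ and $\hat\rho(k)\le C(1+|k|)^{-3}$. By \eqref{bessel}, $\hat\rho$ is bounded below by a multiple of a negative power of $1+|k|$. Hence there is $\sigma>0$, depending only on $\rho$, such that
\begin{equation}\label{coercive}
\|K^\delta*\zeta\|_2^2+\|\zeta\|_{H^{-\sigma}}^2\le C\mathcal E_\delta(\zeta).
\end{equation}

\begin{lemma}\label{commutator}
Let $z=K*\zeta$ with $\zeta\in\M$ closed. Let $V$ be a real divergence free field such that $\hat V\in L^1$ is supported in $|k|\le1/\delta$. Then
\[
|\langle Mz,V\times\curl z\rangle|\le C\,\big\||k|\hat V\big\|_1\,\langle z,Mz\rangle .
\]
\end{lemma}

\begin{proof}
By \eqref{cross}, the left side is a constant times the modulus of
\[
i\iint m(k)\Big[\big(\overline{\hat z(k)}\cdot l\big)\big(\hat V(k-l)\cdot\hat z(l)\big)-\big(l\cdot\hat V(k-l)\big)\,\overline{\hat z(k)}\cdot\hat z(l)\Big]dk\,dl .
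\]
Both terms converge absolutely, because $m\hat z$ and $\hat V$ are integrable and $|l||\hat z(l)|$ is bounded.

In the first term we may replace the factor $l$ by $l-k$, since $z$ is divergence free. The second term, including the factor $i$, is real. Average it with its complex conjugate, exchanging $k$ and $l$ in the latter and using $(k-l)\cdot\hat V(k-l)=0$. This replaces $m(k)$ by $(m(k)-m(l))/2$.

If $|k-l|\le1/\delta$, then \eqref{bessel} gives $|\nabla\log m|\le C\delta/(1+\delta|l|)$ on the segment from $l$ to $k$. Therefore
\[
m(k)\le C\sqrt{m(k)m(l)},\qquad|l|\,|m(k)-m(l)|\le C|k-l|\sqrt{m(k)m(l)} .
\]
Both terms are thus bounded by
\[
C\iint|k-l||\hat V(k-l)|\,\sqrt{m(k)}|\hat z(k)|\,\sqrt{m(l)}|\hat z(l)|\,dk\,dl,
\]
and Young's inequality concludes the proof.
\end{proof}

\begin{theorem}\label{energy}
Let $\rho$ be of Bessel type, let $\delta\in(0,1]$ and $T<T^*$.

i) For every closed $\eta_0\in\M$ the solution of \eqref{flow} is global, and
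\[
\sup_{t\le T}\mathcal E_\delta(\eta_t-\xi_t)\le C\big(\mathcal E_\delta(\eta_0-\xi_0)+\delta^2\big).
\]

ii) If $\gamma$ samples $\xi_0$, then for every $N$
\[
\E\sup_{t\le T}\Big(\|K^\delta*\xi^{N,\delta}_t-v_t\|_2^2+\|\xi^{N,\delta}_t-\xi_t\|_{H^{-\sigma}}^2\Big)\le C\Big(\frac{\log(2/\delta)}N+\delta^2\Big).
\]
\end{theorem}

\begin{proof}
Put $w=K*\eta_t$, so that $u=Mw$. By \eqref{cartan}, $\partial_t\eta=\curl(u\times\eta)$, and hence $\partial_tw=\Pi(u\times\eta)$. Locally in time, $|k||\hat w|$ and $|\partial_t\hat w|$ are bounded. This justifies the differentiations under the Fourier integral below. First,
\[
\tfrac12\frac d{dt}\mathcal E_\delta(\eta_t)=\langle u,u\times\eta\rangle=0 .
\]
Since $\hat\rho\ge0$ and $\rho\in C^2_b$, the integral $\int|k|^2m\,dk$ is finite. By the Cauchy--Schwarz inequality,
\[
\|Du_t\|_\infty^2\le C\mathcal E_\delta(\eta_0)\int|k|^2m\,dk .
\]
So the solution is global.

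Let $S$ be the Fourier projection onto $|k|\le1/\delta$, and put $W=Sv$ and $V=MW$. Then
\[
\big\||k|\hat V\big\|_1+\|V\|_\infty\le C\|v\|_{H^{s+1}}\le C,\qquad\|v-W\|_2+\|v-V\|_2\le C\delta .
\]
The residual $\mathcal R=\partial_tW-\Pi(V\times\curl W)$ equals
\[
\Pi\big[-(1-S)(v\times\xi)+(v-V)\times\xi+V\times(1-S)\xi\big].
\]
Since $\xi$ and $v\times\xi$ are bounded in $H^s$, we have $\|\mathcal R\|_2\le C\delta$.

The difference $z=w-W$ satisfies $Mz=u-V$ and
\[
\partial_tz=\Pi\big(Mz\times\eta+V\times\curl z\big)-\mathcal R .
\]
The term $Mz\times\eta$ is pointwise orthogonal to $Mz$. Lemma \ref{commutator} applies to $z$: its proof uses only that $z$ is real and divergence free, with $|k||\hat z|$ bounded, and this holds because $\xi_t\in L^1$. Therefore
\[
\frac d{dt}\langle z,Mz\rangle=2\langle Mz,V\times\curl z\rangle-2\langle Mz,\mathcal R\rangle\le C\langle z,Mz\rangle+C\delta^2 .
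\]
The quantities $\langle z,Mz\rangle^{1/2}$ and $\mathcal E_\delta(\eta_t-\xi_t)^{1/2}$ differ by at most $C\|v-W\|_2\le C\delta$. Gronwall's lemma gives i).

For ii), note that $\mathcal E_\delta$ is a nonnegative quadratic form and that $|G^\delta(x)|\le C/(|x|+\delta)$. By independence, (a) and (b),
\[
\E\,\mathcal E_\delta(\xi^N_0-\xi_0)\le\frac{\kappa^2}N\,\E\,\mathcal E_\delta([\gamma])\le\frac CN\,\E\iint\frac{\ell_\gamma(dx)\,\ell_\gamma(dy)}{|x-y|+\delta}\le C\,\frac{\log(2/\delta)}N .
\]
We conclude by i), \eqref{coercive} and $\|Mv-v\|_2\le C\delta$.
\end{proof}

\subsection{Optimality}

A curved filament of weight $1/N$ moves itself with a speed of order $\log(1/\delta)/N$, by the classical local induction law \cite[Chapter 7]{MB}. We show that this drift cannot be cancelled by the other filaments.

Let $H=\{(r,z):r>0\}$, let $\omega_0\in C_c^\infty(H)$ be a probability density for $dr\,dz$, and put $\xi_0=\omega_0e_\phi$. The circle whose radius and height have law $\omega_0$ samples $\xi_0$, with $\kappa=1$. The Euler solution is $\xi_t=\omega_te_\phi$, where the probability measure $\omega_t\,dr\,dz$ is transported by $(v_r,v_z)$ and has compact support in $H$. For radial $\rho$, \eqref{ring} shows that $\sum_jr_j^2$ is conserved. So the mass of the $N$ circles stays bounded and their motion is global.

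\begin{theorem}\label{logsharp}
Let $\rho$ be any nonnegative radial mollifier, and sample $\xi_0$ by circles as above. Assume that $\delta_N\to0$ and
\[
\limsup_{N\to\infty}\frac{\log(1/\delta_N)}N>0 .
\]
Then for every $T\in(0,T^*)$ there are $t\le T$ and $\theta\in C_c^\infty$ such that $\xi^{N,\delta_N}_t(\theta)$ does not converge in probability to $\xi_t(\theta)$.
\end{theorem}

\begin{proof}
We argue by contradiction, using the symmetrized weak formulation as in \cite{Sc}. Pass to a subsequence along which $\log(1/\delta_N)\ge\beta N$, with $\beta>0$. Let $\mu^N_t$ be the empirical measure of the points $x_j=(r_j,z_j)\in H$. Testing with $\theta=fe_\phi/(2\pi r)$ shows that $\mu^N_t(f)\to\omega_t(f)$ in probability, for all $t\le T$ and $f\in C_c^\infty(H)$.

Use a countable dense family of such $f$ and extract a further subsequence that converges for almost every pair (time, realization). We obtain a realization for which $\mu^N_t\to\omega_t$ for almost every $t$. The convergence is narrow, since all these measures are probabilities. Fix two such times $t_1<t_2$.

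Choose $\psi(r,z)=\chi(r)h(z)$, where $0\le\chi\in C_c^\infty(0,\infty)$, $0\le h'\in C_c^\infty(\R)$, and $\partial_z\psi=1$ on the supports of $\omega_t$ for $t\le T$. Write $x=(r,z)$, $x'=(R,Z)$ and $\delta=\delta_N$. Since $I_0$ and $I_1$ are symmetric in $x$ and $x'$, \eqref{ring} gives
\begin{equation}\label{weak}
\mu^N_{t_2}(\psi)-\mu^N_{t_1}(\psi)=\frac12\int_{t_1}^{t_2}\!\!\iint(A^\delta+B^\delta)\,d\mu^N_t\,d\mu^N_t\,dt,
\end{equation}
where
\[
A^\delta=I_1\,\big(R\nabla\psi(x)-r\nabla\psi(x')\big)\cdot(z-Z,R-r),\qquad
B^\delta=I_0\,\big(R^2\partial_z\psi(x)+r^2\partial_z\psi(x')\big).
\]
The same identity holds for $\omega_t$, with the kernels $A^0,B^0$ obtained from $g_0(D)=1/(4\pi D^3)$.

We have $0\le g_\delta\le g_0$. Hence $B^\delta\ge0$ and, with $d=|x-x'|$,
\[
|I_1|\le C\min\{d^{-3},\,d^{-2}(rR)^{-1/2}\}.
\]
The kernel $A^\delta$ vanishes unless $r$ or $R$ lies in the support of $\chi$, and in that case $|A^\delta|\le Cd^2|I_1|$. So $A^\delta$ is bounded uniformly in $\delta$. Off the diagonal, $A^\delta\to A^0$ and $B^\delta\to B^0$ locally uniformly. Since $\omega_t\otimes\omega_t$ does not charge the diagonal, for almost every $t$
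\[
\liminf_{N}\iint_{x\ne x'}(A^\delta+B^\delta)\,d\mu^N_t\,d\mu^N_t\ge\iint(A^0+B^0)\,d\omega_t\,d\omega_t .
\]

On the diagonal $A^\delta=0$. Moreover $g_\delta(D)\ge g_0(D)/2$ for $D\ge C\delta$, so that
\[
B^\delta(x,x)\ge c\,\partial_z\psi(x)\int_{C\delta}^1\frac{d\phi}\phi\ge c'\,\partial_z\psi(x)\log(1/\delta).
\]
The diagonal therefore contributes at least
\[
N^{-2}\sum_jB^\delta(x_j,x_j)\ge c'\beta\,\mu^N_t(\partial_z\psi),
\]
and the right side tends to $c'\beta$. The double integral in \eqref{weak} is uniformly bounded below, so Fatou's lemma applies. Subtracting the identity for $\omega_t$, we obtain $0\ge c'\beta(t_2-t_1)/2$, a contradiction.
\end{proof}

\medskip

For a nonnegative radial mollifier of Bessel type, such as $\rho_B$, Theorems \ref{energy} and \ref{logsharp} give a complete answer. Given $\delta_N\to0$, independent filaments converge in the sense of distributions to the Euler solution, for every $\xi_0$ and every random curve that samples it, if and only if $\log(1/\delta_N)=o(N)$.

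\begin{thebibliography}{99}
\bibitem{BM} J. T. Beale, A. Majda, Vortex methods. I. Convergence in three dimensions, \emph{Math. Comp.} 39 (1982), 1--27.
\bibitem{BCF1} H. Bessaih, M. Coghi, F. Flandoli, Mean field limit of interacting filaments and vector valued non linear PDEs, \emph{J. Stat. Phys.} 166 (2017); arXiv:1602.00592.
\bibitem{BCF2} H. Bessaih, M. Coghi, F. Flandoli, Mean field limit of interacting filaments for 3D Euler equations, \emph{J. Stat. Phys.} 174 (2019), 562--578. We refer to the version arXiv:1711.01414.
\bibitem{Co} G.-H. Cottet, A new approach for the analysis of vortex methods in two and three dimensions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988), 227--285.
\bibitem{CGH} G.-H. Cottet, J. Goodman, T. Y. Hou, Convergence of the grid-free point vortex method for the three-dimensional Euler equations, \emph{SIAM J. Numer. Anal.} 28 (1991), 291--307.
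\bibitem{Du} M. Duerinckx, Mean-field limits for some Riesz interaction gradient flows, \emph{SIAM J. Math. Anal.} 48 (2016), 2269--2300.
\bibitem{Gr} C. Greengard, Convergence of the vortex filament method, \emph{Math. Comp.} 47 (1986), 387--398.
\bibitem{HRS} E. Hess-Childs, M. Rosenzweig, S. Serfaty, A sharp commutator estimate for all Riesz modulated energies, arXiv:2511.13461.
\bibitem{KP} T. Kato, G. Ponce, Commutator estimates and the Euler and Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 41 (1988), 891--907.
\bibitem{LT} J. S. Linshiz, E. S. Titi, On the convergence rate of the Euler-$\alpha$, an inviscid second-grade complex fluid, model to the Euler equations, \emph{J. Stat. Phys.} 138 (2010), 305--332.
\bibitem{Lo} D.-G. Long, Convergence of the random vortex method in two dimensions, \emph{J. Amer. Math. Soc.} 1 (1988), 779--804.
\bibitem{MB} A. J. Majda, A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.
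\bibitem{Ro} H. P. Rosenthal, On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables, \emph{Israel J. Math.} 8 (1970), 273--303.
\bibitem{Sc} S. Schochet, The point-vortex method for periodic weak solutions of the 2-D Euler equations, \emph{Comm. Pure Appl. Math.} 49 (1996), 911--965.
\bibitem{Se} S. Serfaty, Mean field limit for Coulomb-type flows (with an appendix by M. Duerinckx and S. Serfaty), \emph{Duke Math. J.} 169 (2020), 2887--2935.
\end{thebibliography}

\end{document}
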